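\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
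\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Operators Dual to Hill's Equation: A Short Proof]{A Short Proof of the Damanik--Goldstein--Lukic Theorem on Operators Dual to Hill's Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik, Goldstein and Lukic described the eigenvalues, eigenvectors and resolvents of the operators dual to a Schr\"odinger equation with a small potential whose frequencies form a Diophantine Abelian group. Their proof is a multi-scale analysis on the group. We obtain their theorem from a Newton iteration for $2\times 2$ systems, quoting only two general facts about the rotation number.

The iteration keeps the current resonant harmonic in the normal form until the next resonance appears, by which time it can be removed at negligible cost. The localization centers of the eigenvectors are read off from a product of explicit matrices. A single inequality gives the gap lengths, the resolvent bounds and the quantitative monotonicity of the eigenvalue. Periodic and non-periodic potentials are treated together. Three constants in the original statement are corrected, and examples show that the corrections are needed.
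\end{abstract}


\maketitle

\tableofcontents

\section{Introduction and Statement of the Main Result}\label{sec.1}

Consider the equation
$$
-y''(x)+\ve U(\omega x)y(x)=Ey(x),\qquad x\in\IR,
$$
with $U:\mathbb{T}^\nu\to\IR$, $\omega\in\IR^\nu$ and $\ve$ small. Substituting a Floquet series with quasi-momentum $k$ turns it into an eigenvalue problem for the \emph{dual operator}, a matrix indexed by the group $\IZ^\nu/\{m: m\omega=0\}$. For Diophantine $\omega$ this operator was analyzed by Damanik and Goldstein \cite{DG}. Damanik, Goldstein and Lukic \cite{DGL} carried the analysis over to abstract Abelian groups. This covers Hill's equation, where $\omega$ is rational, with constants independent of the period, as required for the inverse spectral theory in \cite{DGL2}. We give a short proof of the main result of \cite{DGL}, called Theorem~\~C there.

The setting is an Abelian group $\fT$ with an invariant distance $|m-n|$, and an additive function $\xi:\fT\to\IR$ such that
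\begin{equation}\label{eq:dioph}
a_0|n|^{-b_0}\le|\xi(n)|\le|n|,\qquad n\ne0,
\end{equation}
for some $a_0,b_0>0$. We are also given $0<\ka_0,\alpha_0\le1$ and coefficients with
$$
c(-n)=\overline{c(n)},\qquad |c(n)|\le\exp(-\ka_0|n|^{\alpha_0}).
$$
For $k\in\IR$, the dual operator is the self-adjoint operator in $\ell^2(\fT)$ given by
$$
(\tilde H_k\vp)(n)=(2\pi)^2(\xi(n)+k)^2\vp(n)+\ve\sum_{m\ne n}c(m-n)\vp(m).
$$

\begin{defi}\label{def:m}
Put $k_n=-\xi(n)/2$ and $\delta(n)=a_0(1+|n|)^{-b_0-3}$, and let
\begin{gather*}
\fR(k)=\{n\ne0:|k-k_n|<\delta(n)\},\\
\fG=\{k:\fR(k)\text{ is finite}\},\qquad \fG'=\fG\setminus\{k_n:n\in\fT\}.
\end{gather*}
For $k\in\fG$, list $\fR(k)$ as $n^{(0)},n^{(1)},\dots$ in order of increasing norm, breaking ties arbitrarily. Let $\fm(k)$ consist of $0$ and all alternating sums
$$
n^{(r_1)}-n^{(r_2)}+\dots\pm n^{(r_s)},\qquad r_1>r_2>\dots>r_s.
$$
This is the set $\fm^{(\ell(k))}(k)$ that \cite{DGL} generates by successive reflections.
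\end{defi}

\begin{remark}\label{rem:growth}
By \eqref{eq:dioph}, $\xi$ maps the ball $\{|n|\le R\}$ injectively onto an $a_0(2R)^{-b_0}$-separated subset of $[-R,R]$. So this ball has $O(R^{b_0+1})$ elements, and the growth hypothesis of \cite{DGL} holds automatically. It follows that $\sum\delta(n)<\infty$, so $\fG'$ has full measure. Also, $k_m\in\fG$ for all $m$, by \eqref{eq:dioph}.
\end{remark}

Throughout the paper, $\ka=\frac78\ka_0$.

\begin{theorem}\label{th:main}
There are $\ve_0,C_0>0$, depending only on $\ka_0,\alpha_0,a_0,b_0$, with the following property. If $0<\ve\le\ve_0$, then to each $k\in\fG'$ one can assign $E(k)\in\IR$ and $\vp(k)=(\vp(n;k))_{n\in\fT}$ so that the statements below hold.

$(1)$ We have $\tilde H_k\vp(k)=E(k)\vp(k)$, $\vp(0;k)=1$, $|\vp(n;k)|\le2$ for all $n$, and
\begin{equation}\label{eq:decay}
|\vp(n;k)|\le\ve^{1/2}\sum_{p\in\fm(k)}e^{-\ka|n-p|^{\alpha_0}},\qquad n\notin\fm(k).
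\end{equation}

$(2)$ We have $E(-k)=E(k)$ and $\vp(n;-k)=\overline{\vp(-n;k)}$. If $k,k'\in\fG'$ and $0<k'<k<k'+\frac14$, then
\begin{equation}\label{eq:twosided}
\ve_0^2(k-k')^2<E(k)-E(k')<8\pi^2k(k-k')+C_0\ve\sum_{k'<k_n<k}e^{-\ka|n|^{\alpha_0}}.
\end{equation}

$(3)$ For $k_m>0$, the one-sided limits
$$
E^\pm(k_m)=\lim_{k\to k_m\pm0}E(k),\qquad \vp^\pm(n;k_m)=\lim_{k\to k_m\pm0}\vp(n;k)
$$
along $\fG'$ exist and satisfy $(1)$ with $k=k_m$. The two-sided limits $E(0)$ and $\vp(n;0)$ as $k\to0$ exist and satisfy $(1)$ with $k=0$ and with $\{0\}$ in place of $\fm(k)$.

$(4)$ Let $k_p>0$, $\delta>0$ and $E^-(k_p)+\delta<E<E^+(k_p)-\delta$. Then $E-\tilde H_k$ is invertible for every $k\in\IR$, and
\begin{equation}\label{eq:res}
|(E-\tilde H_k)^{-1}(m,n)|\le
\begin{cases}
\delta^{-1}&\text{for all }m,n,\\
\ve^{1/2}\delta^{-2}e^{-\ka|m-n|^{\alpha_0}}&\text{for }m\ne n.
\end{cases}
\end{equation}
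In particular,
\begin{equation}\label{eq:res2}
|(E-\tilde H_k)^{-1}(m,n)|\le e^{-\frac18\ka_0|m-n|^{\alpha_0}}\quad\text{if}\quad|m-n|^{\alpha_0}>\tfrac{8}{3\ka_0}\log\delta^{-1}.
\end{equation}

$(5)$ The conclusions of $(4)$ also hold when $E<E(0)-\delta$, $\delta>0$.
\end{theorem}

\begin{remark}\label{rem:constants}
Theorem~\ref{th:main} contains all of Theorem~\~C, as stated in the arXiv text of \cite{DGL}, apart from three constants that are incorrect there. To see that they must be changed, take $\fT=\IZ$, $\xi(n)=n$, $\alpha_0=1$, $c(\pm R)=e^{-\ka_0R}$ and $c=0$ elsewhere. Put $h=\ve e^{-\ka_0R}$. Any $a_0\le1$ is allowed. Part $(1)$ gives $E(k)=(2\pi k)^2+O(h)$, and monotonicity then forces $E(k)$ to be the usual band function of the Mathieu equation. In particular, $E^\pm(R/2)=(\pi R)^2\pm h+O(h^2)$ and $E(0)=O(h^2)$.

(a) The upper bound in \eqref{eq:twosided} is printed as $2k(k-k')+2\ve\sum\delta(n)^{1/8}$. Letting $\ve\to0$ shows that the first term lacks a factor $(2\pi)^2$.

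(b) Our terms $C_0\ve e^{-\ka|n|^{\alpha_0}}$ are at most a constant times $\ve\delta(n)^{1/8}$, and they are below $2\ve\delta(n)^{1/8}$ outside a fixed ball. Inside that ball the coefficient $2$ cannot be kept. For $R=1$, the jump of $E$ at $k_{-1}=1/2$ is $2\ve e^{-\ka_0}+O(\ve^2)$, which exceeds $2\ve\delta(-1)^{1/8}$ when $a_0$ and $\ve$ are small.

(c) The threshold in \eqref{eq:res2} is printed as $16\log\delta^{-1}$, whereas the argument in \cite{DGL} yields $16\ka_0^{-1}\log\delta^{-1}$. Ours improves on the latter always, and implies the former when $\ka_0\ge1/6$. The printed version fails for $\ka_0<1/16$. Indeed, fix $\ve$, put $\delta=h/2$ and let $R\to\infty$, so that $R>16\log\delta^{-1}$. The Schur complement formula gives
$$
|((\pi R)^2-\tilde H_{R/2})^{-1}(0,-R)|\sim h^{-1},\qquad |(-h-\tilde H_0)^{-1}(R,0)|\sim(2\pi R)^{-2},
$$
and both exceed $e^{-\ka_0R/8}$.
\end{remark}

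\begin{remark}\label{rem:earlier}
In \cite{DGL} the theorem is deduced from a finite-volume statement, Theorem~\~D. That statement rests on a hierarchy of matrix classes, on continued-fraction functions and on symmetrized domains, with many proofs to be found in \cite{DG}. We neither use nor reprove it.

We work instead with the differential equation, by the KAM method of Dinaburg and Sinai \cite{DiS}, Moser and P\"oschel \cite{MP} and Eliasson \cite{E}. Several ideas below come from the later literature on $\fT=\IZ^\nu$. Chavaudret \cite{Ch} used the sparseness of resonances to keep the loss of regularity small, and worked with non-constant reducible normal forms. Hadj Amor \cite{HA} derived $\frac12$-H\"older continuity of the rotation number from the iteration, and Lemma~\ref{lem:holder}(a) follows her strategy. Resonances defined by the phase alone are used by Avila and Jitomirskaya \cite{AJ}. The closest works are those of Leguil, You, Zhao and Zhou \cite{LYZZ} and Li \cite{Li}, who bound gaps through the off-diagonal entry of the normal form, and of Ge, You and Zhou \cite{GYZ}, who tie the structure of the conjugacy to the resonances of the rotation number. General lengths in place of $|n|$ appear in Wang and You \cite{WY}.
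\end{remark}

\begin{remark}\label{rem:method}
Our iteration is simpler than these schemes in one respect. A resonance at $m$ is usually rotated away at once. This multiplies the weighted norm of the error by about $e^{\ka|m|^{\alpha_0}}$, far more than an ordinary step gains. The loss is then recovered by a special step with a much longer truncation, based for instance on the nonlinear elimination lemma of Hou and You \cite{HY}.

We do not rotate. The resonant harmonic is placed in the normal form, which costs nothing, and it is removed only when the next resonance $m'$ arrives. Since $|m'|\ge|m|^4$, the cost is negligible by then. So one linear Newton step, on scales fixed in advance, suffices. The matrices that remove the harmonics multiply out to the alternating sums of Definition~\ref{def:m}. The gap, resolvent and H\"older estimates all come from inequality \eqref{eq:key}.
\end{remark}

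\section{Rotation Numbers and Normal Forms with a Single Harmonic}\label{sec.2}

In this section we pass from the dual operator to a $2\times2$ system and prove three lemmas about its normal forms. The letter $C$ denotes constants that depend only on $\ka_0,\alpha_0,a_0,b_0$. The number $\ve_0$ is chosen last, and no $C$ depends on it.

Put $e_n(x)=e^{i\xi(n)x}$. For $f=\sum\hat f(n)e_n$ and $\sigma\ge0$, let
$$
\|f\|_\sigma=\sum_n|\hat f(n)|e^{\sigma|n|^{\alpha_0}}.
$$
The norm of a column vector is the sum of the norms of its entries, and the norm of a matrix is the largest norm of a column. These norms are submultiplicative because $\alpha_0\le1$. A series with finite norm for some $\sigma>0$ can be differentiated termwise, by \eqref{eq:dioph}.

We scale out the factor $(2\pi)^2$ by setting
$$
H_k=(2\pi)^{-2}\tilde H_k,\qquad \cE=(2\pi)^{-2}E,\qquad q=(2\pi)^{-2}\ve\sum_{n\ne0}c(-n)e_n.
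$$
The function $q$ is real and almost periodic. With $\sigma_0=\frac{15}{16}\ka_0$, Remark~\ref{rem:growth} gives $\|q\|_{\sigma_0}\le C\ve$. Let $\Sigma$ be the spectrum of $\cL=-d^2/dx^2+q$ in $L^2(\IR)$. Then $|\inf\Sigma|\le C\ve<1$. For a rapidly decaying sequence $\phi$, put $y_{\phi,k}=e^{ikx}\sum\phi(n)e_n$. This function determines $\phi$, since $\xi$ is injective, and $\cL y_{\phi,k}=y_{H_k\phi,k}$. Moreover,
\begin{equation}\label{eq:weyl}
\dist(\cE,\Sigma)\,\|\phi\|_{\ell^2}\le\|(H_k-\cE)\phi\|_{\ell^2}
\end{equation}
on the domain of $H_k$. For finitely supported $\phi$, this follows by applying $\cL-\cE$ to $\chi(x/R)y_{\phi,k}(x)$, with a smooth cutoff $\chi$, and letting $R\to\infty$. Such $\phi$ form a core.

We quote the following two facts. They hold for every real almost periodic $q$, with no smallness or arithmetic assumption.

\begin{itemize}
\item[(R1)] (Johnson and Moser \cite{JM}.) For $\cE\in\IR$ and a real solution $y\ne0$ of $\cL y=\cE y$, the limit $\rho(\cE)=\lim_{x\to\infty}x^{-1}\arg(y-iy')$ exists. It is independent of $y$ and equals $\pi$ times the density of the zeros of $y$. The function $\rho$ is continuous and non-decreasing, vanishes near $-\infty$ and is unbounded. The support of $d\rho$ is $\Sigma$.
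\item[(R2)] (Deift and Simon \cite{DeS}.) One has $(\rho^2)'\ge1$ almost everywhere on the set of energies where the Lyapunov exponent vanishes.
\end{itemize}

Write
$$
M(f,g)=\begin{pmatrix}f&g\\ \bar g&\bar f\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
Matrix functions $M(f,g)$ are said to be of \emph{real type}. They form a real algebra, and $\|M(f,g)\|_\sigma=\|f\|_\sigma+\|g\|_\sigma$. If $S$ is of real type, the system $u'=Su$ has nonzero solutions $u=(z,\bar z)^T$. Its \emph{rotation number} is $\lim_{x\to\infty}x^{-1}\arg z$.

We say that $B$ \emph{conjugates} $S$ to $B^{-1}(SB-B')$, which is the system satisfied by $B^{-1}u$. If $B$ is of real type and $\|B-I\|_0<1$, it changes $\arg z$ by less than $\pi/2$ and so preserves the rotation number. Every conjugacy below is a finite product of such matrices.

For $\cE\ge-1$, put $\mu=\max(1,\cE)^{1/2}$ and $u=(y-iy'/\mu,\;y+iy'/\mu)^T$, so that $2y=u_1+u_2$. The equation $(\cE-\cL)y=f$ is equivalent to
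\begin{equation}\label{eq:system}
u'=Su+\frac f\mu\binom{-i}{i},\qquad S=M(it_0,g_0)+F_0,
\end{equation}
where
\begin{equation}\label{eq:initial}
t_0=\frac12\Big(\mu+\frac\cE\mu\Big)\ge0,\qquad ig_0=\frac12\Big(\mu-\frac\cE\mu\Big)\in[0,1],\qquad F_0=-\frac{q}{2\mu}M(i,i).
\end{equation}
The rotation number of $S$ is $\rho(\cE)$. This is true for any choice of $\mu>0$, because $y-iy'/\mu$ and $y-iy'$ lie in the same quadrant when $y$ is real.

\begin{defi}\label{def:nf}
A \emph{normal form with label} $m\in\fT$ is a matrix function
$$
A=A(m,t,g)=ik_mJ+A^\circ,\qquad A^\circ=M(it,g),\quad t\in\IR,\quad g\in\IC e_{-m}.
$$
The modulus $|g|$ is constant, and we put $\lambda=\lambda(t,g)=\sgn(t)\sqrt{\max(t^2-|g|^2,0)}$. We denote by $\cM_m$ the algebra of matrices
$$
\begin{pmatrix}z_1&z_2e_{-m}\\ z_3e_m&z_4\end{pmatrix},\qquad z_1,\dots,z_4\in\IC.
$$
\end{defi}

We have $A^\circ\in\cM_m$ and $(A^\circ)^2=\zeta^2I$, where $\zeta^2=|g|^2-t^2$ and $\im\zeta=\lambda$. Since $e_{-m}=e^{2ik_mx}$,
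\begin{equation}\label{eq:derivative}
Z'=[ik_mJ,Z]\qquad\text{for }Z\in\cM_m.
\end{equation}

\begin{lemma}\label{lem:rot}
Let $F$ be of real type with $\|F\|_0\le h$. If $A(m,t,g)+F$ has rotation number $k$, then
$$
|k-k_m-\lambda|\le2\sqrt{h^2+2|g|h}.
$$
\end{lemma}

\begin{proof}
The angle $\Theta=\arg z-k_mx$ obeys $|\Theta'-t-\im(g(0)e^{-2i\Theta})|\le h$. Solutions of the autonomous equation $\Theta'=t+\im(g(0)e^{-2i\Theta})$ have mean velocity $\lambda(t,g)$. By comparison, $\lambda(t-h,g)\le k-k_m\le\lambda(t+h,g)$. The function $\lambda(\cdot,g)$ is odd, vanishes on $[0,|g|]$ and is concave on $[|g|,\infty)$. Hence it increases by at most $2\lambda(|g|+h,g)$ on any interval of length $h$.
\end{proof}

The next lemma removes the harmonic from a normal form. The result is a constant diagonal matrix, and this is a normal form with $g=0$ for \emph{every} label.

\begin{lemma}\label{lem:diag}
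Let $A=A(m,t,g)$ with $\lambda\ne0$. Put $\beta=ig/(t+\lambda)\in\IC e_{-m}$ and $P=M(1,\beta)$. Then $|\beta|<1$, the matrix $P$ conjugates $A$ to $i(k_m+\lambda)J$, and
$$
\|P\|_\sigma\|P^{-1}\|_\sigma\le4\big(1+|g|/|\lambda|\big)e^{2\sigma|m|^{\alpha_0}}.
$$
\end{lemma}

\begin{proof}
From $|g|^2=t^2-\lambda^2$ we get $|\beta|^2=(t-\lambda)/(t+\lambda)<1$ and $A^\circ P=i\lambda PJ$. With \eqref{eq:derivative} this gives $AP-P'=i(k_m+\lambda)PJ$. Finally, $P^{-1}=\frac{t+\lambda}{2\lambda}M(1,-\beta)$ and $|t|\le|\lambda|+|g|$.
\end{proof}

Given a label $m$, we can group the Fourier terms of any matrix function $F$ uniquely as
$$
F=\sum_nF^{(n)},\qquad F^{(n)}\in e_n\cM_m.
$$
Clearly $\|F^{(0)}\|_\sigma\le\|F\|_\sigma$ and $\sum_n\|F^{(n)}\|_\sigma\le2\|F\|_\sigma$. The following estimate does not depend on $t$, and this is what makes the proof uniform in the energy.

\begin{lemma}\label{lem:hom}
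Let $A=A(m,t,g)$ with $\|g\|_\sigma\le2$. Let $N\ge1$, $|m|\le2N$ and $0<\eta\le(6N)^{-2}$, and assume that
\begin{equation}\label{eq:nonres}
|\xi(n)|\ge\eta,\quad|\xi(n)\pm2\lambda|\ge\eta\qquad\text{for }0<|n|\le N+|m|.
\end{equation}
Then for each $F$ of real type there is a trigonometric polynomial $X$ of real type with
$$
X'-[A,X]=\sum_{0<|n|\le N+|m|}F^{(n)},\qquad\|X\|_\sigma\le\eta^{-6}\|F\|_\sigma.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:derivative}, the map $X\mapsto X'-[A,X]$ acts on $e_n\cM_m$ as $s-T$, where $s=i\xi(n)$ and $T=[A^\circ,\,\cdot\,]$. From $(A^\circ)^2=\zeta^2I$ we get $T^3=4\zeta^2T$, and hence
$$
(s-T)^{-1}=\frac1s\Big(1+\frac{T(s+T)}{(s-2\zeta)(s+2\zeta)}\Big).
$$
For $0<|n|\le N+|m|$ we have $\eta\le|s|\le3N$ and $|s\pm2\zeta|\ge|\xi(n)\pm2\lambda|\ge\eta$. Also, $\|T\|\le2|t|+2\|g\|_\sigma\le2|\zeta|+8$. So, for both signs,
$$
|s|+\|T\|\le|s\pm2\zeta|+6N+8\le\eta^{-2}|s\pm2\zeta|.
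$$
Therefore $\|(s-T)^{-1}\|\le2\eta^{-5}$, and summing over $n$ gives $\|X\|_\sigma\le4\eta^{-5}\|F\|_\sigma$.

The matrices of real type are the fixed points of the involution that conjugates all entries and swaps both the rows and the columns. This involution exchanges $e_n\cM_m$ with $e_{-n}\cM_m$ and preserves the equation. By uniqueness it fixes $X$.
\end{proof}

\section{An Iteration Scheme with Resonances Prescribed by the Rotation Number}\label{sec.3}

Our conjugacies preserve the rotation number $k$. By Lemma~\ref{lem:rot}, the divisors $\xi(n)\pm2\lambda$ are therefore determined by $k$ up to a tiny error, and all labels can be chosen before the iteration starts. Put $\tau=4b_0+4$ and
$$
L_j=(3/2)^jL_0,\qquad N_j=L_j^{2/\alpha_0},\qquad\eta_j=(6N_j)^{-\tau},\qquad\sigma_{j+1}=\sigma_j-L_j^{-1}.
$$
Here $L_0$ is a large constant depending only on $\ka_0,\alpha_0,a_0,b_0$, and the inequalities of this section hold once it is large enough. In particular, $\sigma_j>\sigma_0-3/L_0\ge\ka$. Note that $\eta_j^{-1}$ is a constant times a fixed power of $L_j$.

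\begin{defi}\label{def:res}
An element $n\ne0$ is a \emph{resonance} of $k\in\IR$ if $|k-k_n|\le(N_0+|n|)^{-\tau}$. We list the resonances as $n_1,n_2,\dots$ in order of increasing norm, and put $n_0=0$. The \emph{labels} of $k$ are defined as follows: $m_0=0$, and $m_{j+1}$ is the last $n_r$, $r\ge0$, with $|n_r|\le2N_j$.
\end{defi}

\begin{lemma}\label{lem:res}
{\rm(a)} For $r\ge1$ we have $|k-k_{n_r}|\le\delta(n_r)/2$ and $|n_{r+1}|\ge(N_0+|n_r|)^4$.

{\rm(b)} The labels run through $n_0,n_1,\dots$ without omission. If $m_{j+1}\ne m_j$, then $|m_j|\le(2N_j)^{1/4}$.

{\rm(c)} If $p\ne m_{j+1}$ and $|p|\le N_j+2|m_{j+1}|$, then $|k-k_p|\ge\eta_j$.
\end{lemma}

\begin{proof}
(a) The first claim follows from $(N_0+|n|)^{-\tau}\le N_0^{-1}(1+|n|)^{-b_0-3}$. The second follows from
$$
a_0(2|n_{r+1}|)^{-b_0}\le|\xi(n_{r+1}-n_r)|\le4(N_0+|n_r|)^{-4b_0-4}.
$$

(b) The ratio $N_{j+1}/N_j$ is a constant, which we may assume is below $N_0$. So by (a), each of the intervals $(0,2N_0]$ and $(2N_j,2N_{j+1}]$ contains at most one $|n_r|$. The bound on $|m_j|$ also follows from (a).

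(c) Write $m=m_{j+1}$. If $p$ is not among the $n_r$, the claim holds by definition, since $N_0+|p|\le6N_j$. Any $n_r$ that comes after $m$ has norm greater than $\max(2N_j,4|m|)\ge N_j+2|m|$, so it is not $p$. If $p$ comes before $m$, then $m$ is a resonance and
$$
|k-k_p|\ge\tfrac12a_0(2|m|)^{-b_0}-(N_0+|m|)^{-\tau}\ge(N_0+|m|)^{-\tau}\ge\eta_j.
$$
This covers all cases.
\end{proof}

Fix $\cE\ge-1$, let $S$ be as in \eqref{eq:system}, and let $n_r$ and $m_j$ be the resonances and labels of $k=\rho(\cE)$. Put
$$
\theta=e^{L_0}\|F_0\|_{\sigma_0}\le C\ve/\mu.
$$
We take $\ve_0$ so small that $\theta\le1/24$.

\begin{prop}\label{prop:main}
For each $j\ge0$ there are $W_j,Q_j,F_j$ of real type and a normal form $A_j=A(m_j,t_j,g_j)$ such that $B_j=W_jQ_j$ conjugates $S$ to $A_j+F_j$ and the following hold.

$(1)$ $\|F_j\|_{\sigma_j}\le\theta e^{-L_j}$ and $\|W_j-I\|_{\sigma_j}\le\theta$.

$(2)$ If $m_j=n_\ell$, then $Q_j=P_0\cdots P_{\ell-1}$. Here $P_r=M(1,\beta_r)$ is the matrix that Lemma~\ref{lem:diag} assigns to the last normal form with label $n_r$. Moreover,
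$$
K_j:=\|Q_j\|_{\sigma_0}\|Q_j^{-1}\|_{\sigma_0}\le e^{L_j/10}.
$$

$(3)$ If $m_j=0$, then $Q_j=I$ and $|t_j-t_0|+|g_j-g_0|\le\theta$. If $m_j\ne0$, then
\begin{equation}\label{eq:key}
K_j\|g_j\|_{\sigma_j}\le\theta.
\end{equation}

$(4)$ Suppose that the list $n_0,n_1,\dots$ is finite, with last term $m$. Then $Q_j=Q$ and $K_j=K$ for large $j$, while $W_j\to W$ and $A_j\to A=A(m,t,g)$ in $\|\cdot\|_\ka$. The matrix $B=WQ$ conjugates $S$ to $A$, and $\lambda(t,g)=k-k_m$. This case occurs whenever $k=k_m$.
\end{prop}

\begin{proof}
For $j=0$, take $W_0=Q_0=I$ and use \eqref{eq:initial}. Suppose the construction is done up to index $j$. Write $L,N,\eta,\sigma$ for $L_j,N_j,\eta_j,\sigma_j$, and $m$ for $m_{j+1}$. By $(3)$, $\|g_j\|_\sigma\le2$.

\emph{Change of label.} If $m=m_j$, put $P=I$. Otherwise, Lemma~\ref{lem:res}(c) gives $|k-k_{m_j}|\ge\eta$, and so $|\lambda(t_j,g_j)|\ge\eta/2$ by Lemma~\ref{lem:rot}. In this case let $P$ be given by Lemma~\ref{lem:diag} for $A_j$. Lemma~\ref{lem:res}(b) gives $|m_j|^{\alpha_0}\le2\sqrt L$, and therefore
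$$
\|P\|_{\sigma_0}\|P^{-1}\|_{\sigma_0}\le4(1+4/\eta)e^{4\sqrt L}\le e^{L/20}.
$$
In both cases put $Q_{j+1}=Q_jP$. Then $K_{j+1}\le e^{3L/20}=e^{L_{j+1}/10}$, which proves $(2)$. The matrix $P$ conjugates $A_j+F_j$ to $A+F$, where $A=A(m,t,g)$, $F=P^{-1}F_jP$ and
$$
\|F\|_\sigma\le\theta e^{-19L/20}.
$$
If the label has changed, then $g=0$. If not, then $A=A_j$.

\emph{Newton step.} Lemma~\ref{lem:rot}, applied to $A+F$, gives $|k-k_m-\lambda|\le\eta/2$. For $0<|n|\le N+|m|$, Lemma~\ref{lem:res}(c) then yields
$$
|\xi(n)\pm2\lambda|\ge2|k-k_{m\pm n}|-\eta\ge\eta,
$$
and $|\xi(n)|\ge a_0(3N)^{-b_0}\ge\eta$. So Lemma~\ref{lem:hom} provides $X$ with $\|X\|_\sigma\le\theta e^{-9L/10}$. Put $F^>=\sum_{|n|>N+|m|}F^{(n)}$. Direct substitution shows that $I+X$ conjugates $A+F$ to $A_{j+1}+F_{j+1}$, where
$$
A_{j+1}=A+F^{(0)},\qquad F_{j+1}=(I+X)^{-1}\big(F^>+FX-XF^{(0)}\big).
$$
Since $S$ and $A$ are traceless, $\tr F=-(\log\det(B_jP))'$. This is the derivative of a bounded function, so it has mean zero. Hence $F^{(0)}\in\cM_m$ is traceless and of real type, and $A_{j+1}$ is a normal form with label $m$.

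Only harmonics $e_p$ with $|p|>N$ occur in $F^>$, and $N^{\alpha_0}(\sigma_j-\sigma_{j+1})=L$. Thus
$$
\|F_{j+1}\|_{\sigma_{j+1}}\le2\theta e^{-19L/20}\big(e^{-L}+2e^{-9L/10}\big)\le\theta e^{-L_{j+1}}.
$$

\emph{Summation.} The new conjugacy is $B_jP(I+X)=W_{j+1}Q_{j+1}$, where
$$
W_{j+1}=W_j\big(I+Q_{j+1}XQ_{j+1}^{-1}\big).
$$
The bounds above give
\begin{equation}\label{eq:increments}
K_{j+1}\|X\|_{\sigma_j}\le\theta e^{-3L_j/4},\qquad K_{j+1}\|F^{(0)}\|_{\sigma_j}\le\theta e^{-3L_j/4}.
\end{equation}
These hold at all earlier steps too, and $\sum_je^{-3L_j/4}\le1/2$. The first bound gives $\|W_{j+1}-I\|_{\sigma_{j+1}}\le e^{\theta/2}-1\le\theta$, which completes $(1)$. If $m=0$, summing the second bound over all steps gives $(3)$. If $m\ne0$, we sum it from the last change of label onward. At that change $g$ was reset to $0$, and $Q$ has been the same ever since. This proves \eqref{eq:key} and closes the induction.

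In the situation of $(4)$, convergence follows from \eqref{eq:increments}. The identities $B_j'=SB_j-B_j(A_j+F_j)$ pass to the limit, and Lemma~\ref{lem:rot} gives $\lambda=k-k_m$. Finally, if $k=k_m$, then Lemma~\ref{lem:res}(c) forces $m_{j+1}=m$ as soon as $N_j\ge|m|$.
\end{proof}

\section{Eigenvectors, Gaps and Resolvents of the Dual Operators -- Proof of Theorem~\ref{th:main}}\label{sec.4}

We now translate Proposition~\ref{prop:main} into statements about $H_k$, beginning with the eigenvectors. Suppose that $k$ has finitely many resonances $n_1,\dots,n_\ell$. For $\La=\{r_1>r_2>\cdots\}\subset\{1,\dots,\ell\}$, put $p_\La=n_{r_1}-n_{r_2}+\cdots$, with $p_\emptyset=0$. Let $\fp(k)$ be the set of these points.

By Lemma~\ref{lem:res}(a), $\sum_{s<r}|n_s|\le|n_r|/4$. Hence
\begin{equation}\label{eq:far}
|p_\La|\ge\tfrac12|n_{\max\La}|\qquad\text{for }\La\ne\emptyset.
\end{equation}
Likewise $|p_\La-p_{\La'}|\ge|n_r|/2$, where $r$ is the largest index at which $\La$ and $\La'$ differ. So the points $p_\La$ are distinct. If $k\in\fG$, Lemma~\ref{lem:res}(a) shows that the resonances form a subsequence of the list in Definition~\ref{def:m}. In that case they are finite in number and $\fp(k)\subset\fm(k)$.

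\begin{lemma}\label{lem:floquet}
Suppose that $k=\rho(\cE)$ is not of the form $k_n$, $n\in\fT$, and has finitely many resonances. Then $S$ is conjugate to $ikJ$. There is a solution of $H_k\vp=\cE\vp$ with $\vp(0)=1$, $|\vp(n)|\le2$ for all $n$, and
\begin{equation}\label{eq:decayp}
|\vp(n)|\le\ve^{1/2}\sum_{p\in\fp(k)}e^{-\ka|n-p|^{\alpha_0}},\qquad n\notin\fp(k).
\end{equation}
\end{lemma}

\begin{proof}
Since $k\ne0$, we have $\cE>\inf\Sigma>-1$. In Proposition~\ref{prop:main}(4) we have $\lambda=k-k_{n_\ell}\ne0$, so Lemma~\ref{lem:diag} gives one more matrix $P_\ell$, and $WP_0\cdots P_\ell$ conjugates $S$ to $ikJ$. Hence $H_k\phi=\cE\phi$, where
$$
\sum_n\phi(n)e_n=(1,1)\,WP_0\cdot P_1\cdots P_\ell\binom10.
$$
We examine the two factors separately.

The number $\beta_0=ig/(t+\lambda)$ comes from a normal form with label $0$, for which $|t|>|g|$ and $|t-t_0|+|g-g_0|\le\theta$. By \eqref{eq:initial}, $2|t|>t_0+|g_0|-\theta=\mu-\theta$ and $t\ge-\theta$, so $t>1/3$. Also $\re(ig)\ge-\theta$. Thus $\re\beta_0\ge-3\theta$, and $w:=|1+\beta_0|\ge1/2$. The first factor is
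$$
(1,1)\,WP_0=(1+\bar\beta_0+f_1,\;1+\beta_0+f_2),\qquad\|f_1\|_\ka+\|f_2\|_\ka\le4\theta.
$$

In the second factor, write each $P_r$ as $I$ plus its off-diagonal part and expand. The off-diagonal part swaps the two coordinates. It contributes a multiple of $e_{n_r}$ when it acts on the first coordinate, and a multiple of $e_{-n_r}$ when it acts on the second. So the term that uses the off-diagonal parts for $r\in\La$ is $\beta_\La e_{p_\La}$ times a coordinate vector, with constants $|\beta_\La|\le1$ and $\beta_\emptyset=1$.

It follows that $\phi=\phi_1+\phi_2$, where $\phi_1$ is supported on $\fp(k)$, $|\phi_1(n)|\le w=|\phi_1(0)|$, and
$$
|\phi_2(n)|\le\sum_{p\in\fp(k)}\big(|\hat f_1(n-p)|+|\hat f_2(n-p)|\big)\le4\theta\min\Big(1,\sum_{p\in\fp(k)}e^{-\ka|n-p|^{\alpha_0}}\Big).
$$
Since $4\theta\le w/3$, we get $|\phi(0)|\ge2w/3\ge1/3$ and $|\phi(n)|\le4w/3$. As $12\theta\le C\ve\le\ve^{1/2}$, the vector $\vp=\phi/\phi(0)$ has the stated properties.
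\end{proof}

Next we consider energies outside the spectrum. There the limiting normal form is hyperbolic, and the inhomogeneous system can be solved explicitly.

\begin{lemma}\label{lem:gap}
Let $\rho(\cE)=k_m$ and $d=\dist(\cE,\Sigma)>0$.

{\rm(a)} If $m\ne0$, then $d\le C\ve e^{-\ka|m|^{\alpha_0}}$.

{\rm(b)} For all $k\in\IR$ and $n'\ne n$,
$$
|(\cE-H_k)^{-1}(n',n)|\le C\ve d^{-2}e^{-\ka|n'-n|^{\alpha_0}}.
$$
\end{lemma}

\begin{proof}
The inverse exists by \eqref{eq:weyl}. If $\cE<-1$, then $m=0$ and $d\le2|\cE|$. The Neumann series around the diagonal then bounds the entry in (b) by $e^{-\ka|n'-n|^{\alpha_0}}\sum_{r\ge1}\|q\|_\ka^r|\cE|^{-r-1}$, which suffices.

So let $\cE\ge-1$, and take $B$ and $A$ from Proposition~\ref{prop:main}(4). Here $\lambda=0$. Thus $|t|\le|g|$, and $\zeta=\sqrt{|g|^2-t^2}$ is real with $0\le\zeta\le|g|\le2$. The space $\cV=\{(z_1,z_2e_m)^T:z_1,z_2\in\IC\}$ is invariant under $A^\circ$, which has the eigenvalues $\pm\zeta$ on it. For $v\in\cV$ and $s\in\IC$,
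\begin{equation}\label{eq:modes}
\Big(\frac d{dx}-A\Big)\big(e^{(ik_m+s)x}v\big)=e^{(ik_m+s)x}(s-A^\circ)v.
\end{equation}

(a) We use an argument of Combes--Thomas type. Take $s=\zeta$ and an eigenvector $v$ in \eqref{eq:modes}, and apply $B$. This gives a solution $e^{\zeta x}y_{\phi,k_m}$ of $\cL y=\cE y$, with $\phi\ne0$ rapidly decaying. Equivalently,
$$
(H_{k_m}-\cE)\phi=(2i\zeta D+\zeta^2)\phi,
$$
where $D$ is multiplication by $k_m+\xi(n)$. Pairing with $\phi$ and taking real parts, we find
$$
\|D\phi\|_{\ell^2}^2\le(\cE+\zeta^2+\|q\|_0)\|\phi\|_{\ell^2}^2\le C\mu^2\|\phi\|_{\ell^2}^2.
$$
Now \eqref{eq:weyl} gives, whether or not $m=0$,
\begin{equation}\label{eq:ct}
d\le C\mu\zeta.
\end{equation}
For $m\ne0$, \eqref{eq:key} gives $\zeta\le|g|\le\theta e^{-\ka|m|^{\alpha_0}}$. Since $\mu\theta\le C\ve$, (a) follows.

(b) By \eqref{eq:ct}, $\zeta>0$. For imaginary $s$,
$$
\|(s-A^\circ)^{-1}\|_\ka=\frac{\|s+A^\circ\|_\ka}{|s|^2+\zeta^2}\le\frac1{2\zeta}+\frac{2\|g\|_\ka}{\zeta^2}\le\frac{3\|g\|_\ka}{\zeta^2}.
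$$
Put $\omega=k+\xi(n)$. Any vector function $v$ splits into components in the spaces $e_p\cV$, $p\in\fT$, and its norm is the sum of their norms. Let $G$ multiply the $p$-th component by $(s-A^\circ)^{-1}$, with $s=i(\omega+\xi(p)-k_m)$. Then $G$ has norm at most $3\|g\|_\ka\zeta^{-2}$ with respect to $\|\cdot\|_\ka$, and $(\frac d{dx}-A)(e^{i\omega x}Gv)=e^{i\omega x}v$ by \eqref{eq:modes}. In view of \eqref{eq:system}, the function
$$
Y=\frac1{2\mu}(1,1)\,B\,G\,B^{-1}\binom{-i}{i}
$$
satisfies $(\cE-\cL)(e^{i\omega x}Y)=e^{i\omega x}$. This means that $(\cE-H_k)^{-1}(n',n)=\hat Y(n'-n)$.

If $m\ne0$, then \eqref{eq:key} and \eqref{eq:ct} give
$$
\|Y\|_\ka\le\frac{CK\|g\|_\ka}{\mu\zeta^2}\le\frac{C\ve}{\mu^2\zeta^2}\le C\ve d^{-2}.
$$
If $m=0$, then $\cE\le\inf\Sigma$, so $\mu=1$, and $B=W$. Replacing $W$ and $W^{-1}$ by $I$ makes $Y$ constant, and changes it by at most $C\theta\zeta^{-2}\le C\ve d^{-2}$ in $\|\cdot\|_\ka$. In both cases (b) follows.
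\end{proof}

The last lemma supplies the two sides of \eqref{eq:twosided}.

\begin{lemma}\label{lem:holder}
Let $\cE\ge-1$.

{\rm(a)} If $|\cE-\cE'|\le1$, then $|\rho(\cE)-\rho(\cE')|\le C|\cE-\cE'|^{1/2}$.

{\rm(b)} If $\rho(\cE)$ is not of the form $k_n$, the Lyapunov exponent vanishes at $\cE$.
\end{lemma}

\begin{proof}
(a) Let $\Delta=|\cE-\cE'|>0$, and let $j$ be the least index with $e^{-L_j}\le\Delta$. Then $K_j\le\Delta^{-1/2}$, since $K_0=1$ and $e^{L_j}<\Delta^{-3/2}$ if $j\ge1$. Write the system for $\cE'$ with the same $\mu$ as for $\cE$. It differs from $S$ by a constant matrix of norm $\Delta/\mu$. So $B_j$ conjugates both systems to within $h=CK_j\Delta$ of the same normal form $A_j$. By Proposition~\ref{prop:main}(3), $K_j|g_j|\le2$. Lemma~\ref{lem:rot} now gives
$$
|\rho(\cE)-\rho(\cE')|\le4\sqrt{h^2+2|g_j|h}\le C\Delta^{1/2}.
$$

(b) If there are finitely many resonances, $S$ is conjugate to $ikJ$ by Lemma~\ref{lem:floquet}, so all transfer matrices are uniformly bounded. Otherwise $|m_j|\to\infty$, and $|g_j|\to0$ by \eqref{eq:key}. Conjugating by $B_j$ shows that the transfer matrix of $S$ over any interval of length $R$ has norm at most $CK_j\exp\big((|g_j|+\|F_j\|_0)R\big)$. The rate in this bound tends to $0$ as $j\to\infty$.
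\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By (R1), $\rho^{-1}(0)=(-\infty,\inf\Sigma]$, and for $k>0$ the set $\rho^{-1}(k)$ is a non-empty compact interval $[\cE^-(k),\cE^+(k)]$ whose interior misses $\Sigma$.

$(1)$ Let $k\in\fG'$, $k>0$. By Lemma~\ref{lem:floquet} and \eqref{eq:weyl}, all of $\rho^{-1}(k)$ lies in $\Sigma$. So it is a single point $\cE(k)$. Put $E(k)=(2\pi)^2\cE(k)$, and take $\vp(k)$ from Lemma~\ref{lem:floquet}. Since $\fp(k)\subset\fm(k)$, this proves $(1)$ for $k>0$. Define $E(-k)=E(k)$ and $\vp(n;-k)=\overline{\vp(-n;k)}$. We have $H_{-k}(m,n)=\overline{H_k(-m,-n)}$ and $\fp(-k)=-\fp(k)$, so \eqref{eq:decayp} and $(1)$ hold for $-k$ too.

$(2)$ The symmetries hold by definition. Lemma~\ref{lem:holder}(a) gives
$$
\cE(k)-\cE(k')\ge\min\big(1,C^{-2}(k-k')^2\big),
$$
which implies the lower bound in \eqref{eq:twosided} for small $\ve_0$.

For the upper bound, remove from $[\cE(k'),\cE(k)]$ the intervals $\rho^{-1}(k_n)$ with $k'<k_n<k$. By Lemma~\ref{lem:gap}(a), applied at its midpoint, each of them has length at most $C\ve e^{-\ka|n|^{\alpha_0}}$. On the remaining set, $(\rho^2)'\ge1$ almost everywhere, by Lemma~\ref{lem:holder}(b) and (R2). As $\rho^2$ is non-decreasing, this set has measure at most $k^2-(k')^2<2k(k-k')$. Multiplying by $(2\pi)^2$ gives the claim.

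$(3)$ By (R1), $\cE(k)\to\cE^\pm(k_m)$ as $k\to k_m\pm0$ when $k_m>0$, and $\cE(k)\to\inf\Sigma$ as $k\to0$. Fix one of these limits and call it $\cE_*$, with $m=0$ in the last case. Since $|\vp(n;k)|\le2$ and $\fT$ is countable, it suffices to show that the pointwise limit points of $\vp(k)$ satisfy $(1)$ and that there is only one.

Let $\psi$ be a limit point. Then $\psi(0)=1$ and $|\psi(n)|\le2$, and $H_{k_m}\psi=\cE_*\psi$ entrywise by dominated convergence. Fix $R$ and let $k$ be close to $k_m$. By Lemma~\ref{lem:res}(a), each resonance of $k$ with norm at most $2R$ lies in $\fR(k_m)$. If $m=0$ there is no such resonance, because $|k_n|>\delta(n)/2$ for $n\ne0$. So by \eqref{eq:far}, the points of $\fp(k)$ with norm at most $R$ lie in $\fm(k_m)$, or in $\{0\}$ if $m=0$. For fixed $n$, the other points contribute at most $\sum_{|p|>R}e^{-\ka|n-p|^{\alpha_0}}$ to \eqref{eq:decayp}. Letting $k\to k_m$ and then $R\to\infty$ gives the required bound \eqref{eq:decay} for $\psi$. In particular, $\psi$ decays rapidly.

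Suppose there are two limit points $\psi_1\ne\psi_2$. They are linearly independent, because both equal $1$ at $0$. If $\mathcal{K}$ denotes their span, the functions $y_{\chi,k_m}$, $\chi\in\mathcal{K}$, are therefore all the solutions of $\cL y=\cE_*y$. In particular, all solutions are bounded.

If $m=0$, consider the solution with $y(0)=1$, $y'(0)=i$. The Wronskian $\im(y'\bar y)$ equals $1$, so $(\arg y)'=|y|^{-2}$ is bounded below by a positive constant. Then the zeros of $\re y$ have positive density, contrary to $\rho(\cE_*)=0$.

If $k_m>0$, subtracting the two eigenvalue equations gives, for $\chi\in\mathcal{K}$,
$$
\sum_n\big(k+k_m+2\xi(n)\big)\vp(n;k)\overline{\chi(n)}=\frac{\cE(k)-\cE_*}{k-k_m}\,\langle\vp(k),\chi\rangle.
$$
The quotient on the right is non-negative. Pass to the limit along a sequence on which $\vp(k)\to\psi_r$, $r=1,2$, using dominated convergence. The choice $\chi=\psi_r$ shows that the quotient tends to some $s_r\ge0$. Hence $2\langle D\psi_r,\chi\rangle=s_r\langle\psi_r,\chi\rangle$ for all $\chi\in\mathcal{K}$, where $D$ is again multiplication by $k_m+\xi(n)$. So the compression of $D$ to $\mathcal{K}$ has a basis of eigenvectors with non-negative eigenvalues, and $\langle D\chi,\chi\rangle\ge0$ on $\mathcal{K}$. But $\langle D\chi,\chi\rangle$ is the mean value of the constant function $\im(y'\bar y)$, $y=y_{\chi,k_m}$. It equals $-1$ for the solution with $y(0)=1$, $y'(0)=-i$. This contradiction proves $(3)$.

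$(4)$ and $(5)$ In these cases $\cE=(2\pi)^{-2}E$ has rotation number $k_p$ and $k_0=0$, respectively, and $\dist(\cE,\Sigma)\ge(2\pi)^{-2}\delta$. Invertibility and the first bound in \eqref{eq:res} follow from \eqref{eq:weyl}. The second bound follows from Lemma~\ref{lem:gap}(b), since $C\ve\le\ve^{1/2}$. The condition in \eqref{eq:res2} says that $\delta^{-2}<\exp(\frac34\ka_0|m-n|^{\alpha_0})$, so \eqref{eq:res2} follows from \eqref{eq:res}.
\end{proof}

\end{document}
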